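\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\begin{center}
{\bf\large A Short Proof of the Criterion for Quasi-Infinite Divisibility of Distributions with a Point Mass}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}
A probability distribution on $\bR$ is called quasi-infinitely divisible if it satisfies the L\'evy-Khintchine formula with a L\'evy measure that may take both signs. Berger proved that a distribution consisting of one atom and an absolutely continuous part has this property exactly when its characteristic function has no real zero, and he described its characteristic triplet. We prove the full theorem from Fourier inversion, Plancherel's identity and the power series of the logarithm. No theorem of Wiener-L\'evy type is quoted, all values of the index are treated at once, and the quasi-L\'evy measure is real by construction. The same argument gives Berger's extension to a discrete part on a lattice.

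\section{Introduction}

Quasi-infinitely divisible distributions are those whose characteristic function is a quotient of two infinitely divisible characteristic functions. Such a quotient has no real zeros, and one would like to know for which distributions the converse holds. Cuppens \cite[Theorem 4.3.7]{Cuppens} showed that an atom of mass above $1/2$ forces quasi-infinite divisibility. Lindner, Pan and Sato \cite{LPS} proved that the converse fails in general but holds on a lattice. Berger \cite[Theorem 4.6]{Berger} proved it for
\begin{align}\label{form}
\mu(dx)=p\,\delta_{x_0}(dx)+(1-p)f(x)\,dx,
\end{align}
where $p\in(0,1]$, $x_0\in\bR$ and $f$ is a probability density. He also found that the quasi-L\'evy measure has a density of the form $g(x)+me^{-|x|}/x$, with $g$ integrable and $m$ the index (winding number) of $e^{-ix_0z}\hat\mu(z)$. Criteria for general discrete parts, and for dominated singular parts, were later given by Berger and Kutlu \cite{BK} and by Khartov \cite{Khartov2}.

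The proof in \cite{Berger} has three components. The case $m=0$ is taken from Krein's version of the Wiener-L\'evy theorem \cite[Theorem L]{Krein}. The other cases are reduced to it by means of the factor $((z-i)/(z+i))^m$, whose L\'evy-Khintchine representation is obtained from the gamma distribution. The resulting measure is a priori complex, and a separate theorem shows that it is real. In \cite[Lemmas 3.1--3.3]{BK}, Krein's theorem is deduced from the Wiener-L\'evy theorem, which is quoted from the theory of Banach algebras, and the other two components are kept.

The aim of this note is to replace all three components, including the quoted theorems, by one direct computation. We approximate $e^{-ix_0z}\hat\mu(z)$ by a smooth function $H$ and let $k$ be the inverse Fourier transform of $H'/(iH)$. Then $k(x)/x$ is a L\'evy density for $H$, whatever the index may be, and the approximation error only adds an integrable function to it. Fourier inversion at the origin gives $k(0)=m$, which accounts for the singularity $m/x$.

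The individual tools are classical. The treatment of the error, by expanding in its powers and estimating $H^{-n}$ through its derivative, is adapted from Newman's proof of Wiener's $1/f$ theorem \cite{Newman}. For related elementary proofs of the Wiener-L\'evy theorem on the circle, see the one in \cite[Chapter VI, \S5]{Zygmund}, usually attributed to Calder\'on, and \cite{Mashreghi}. For constant $H$ our series is the one behind Cuppens' theorem. Reading off a L\'evy measure from a derivative of $\log\hat\mu$ is also a known device; see \cite[Theorem 3]{Khartov1} for signed measures. What we add is the observation that the logarithmic derivative of Newman's approximant yields the whole representation, so that neither a reduction to index zero nor complex L\'evy measures are needed.

Section 2 contains the definitions. The computation is carried out in Section 3. In Section 4 we read off Berger's theorem and then treat its lattice version.

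\section{Notation and Preliminaries}

We write $\hat u(z)=\int_\bR e^{ixz}u(x)\,dx$ for $u\in L^1(\bR,\bC)$, and likewise for finite measures. The $L^1$-norm is $\|u\|_1$, and $u^{*n}$ is the $n$-th convolution power. Recall that $\hat u$ is continuous and vanishes at infinity (the Riemann-Lebesgue lemma), and that $u$ is real if and only if $\hat u$ is \emph{Hermitian}, i.e.\ $\hat u(-z)=\overline{\hat u(z)}$. The Fourier transform is a bijection of the Schwartz space $\cS$. For $u\in\cS$ we have $2\pi u(0)=\int_\bR\hat u(z)\,dz$, and the Cauchy-Schwarz inequality and Plancherel's identity give the Carlson-Beurling inequality
\begin{align}\label{CB}
\|u\|_1^2\le\pi\int_\bR(1+x^2)|u(x)|^2\,dx=\frac12\int_\bR\big(|\hat u(z)|^2+|\hat u'(z)|^2\big)\,dz.
\end{align}
Here and below $\hat u'$ is the derivative of $\hat u$.

\begin{definition}[see \cite{LPS}]
A \emph{quasi-L\'evy type measure} is a difference $\nu=\nu^+-\nu^-$ of two mutually singular L\'evy measures, defined on the Borel sets bounded away from $0$. We put $|\nu|=\nu^++\nu^-$. A distribution $\mu$ is \emph{quasi-infinitely divisible} if
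\begin{align*}
\hat\mu(z)=\exp\Big(-\frac12az^2+i\gamma z+\int_\bR\big(e^{ixz}-1-ixz\one_{[-1,1]}(x)\big)\,\nu(dx)\Big),\quad z\in\bR,
\end{align*}
for such a $\nu$ and some $a,\gamma\in\bR$. These are determined by $\mu$; one calls $a$ the \emph{Gaussian variance} and $\nu$ the \emph{quasi-L\'evy measure}. If $\int_{[-1,1]}|x|\,|\nu|(dx)<\infty$, the \emph{drift} is $\gamma-\int_{[-1,1]}x\,\nu(dx)$.
\end{definition}

\begin{definition}
Let $F:\bR\to\bC\setminus\{0\}$ be continuous, with the same non-zero limit at $+\infty$ and $-\infty$. Write $F=F(0)e^{\psi}$ with the unique continuous $\psi$ satisfying $\psi(0)=0$. The \emph{index} of $F$ is the integer
\begin{align*}
\ind(F)=\frac{\psi(+\infty)-\psi(-\infty)}{2\pi i},
\end{align*}
that is, the total increment of the argument of $F$ divided by $2\pi$.
\end{definition}

\section{A L\'evy-Khintchine type representation}

The next theorem is \cite[Theorem 4.5]{Berger} with an added assertion on real data. Its case $m=0$ is the theorem of Krein mentioned in the introduction.

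\begin{theorem}\label{rep}
Let $q\in\bC\setminus\{0\}$ and $\varphi\in L^1(\bR,\bC)$ be such that $F=q+\hat\varphi$ has no real zero, and put $m=\ind(F)$. Then there is $g\in L^1(\bR,\bC)$ with
\begin{align}\label{LK}
F(z)=F(0)\exp\Big(\int_\bR(e^{ixz}-1)\Big(g(x)+\frac{me^{-|x|}}{x}\Big)\,dx\Big),\quad z\in\bR.
\end{align}
If $q$ and $\varphi$ are real, then $g$ can be taken real.
\end{theorem}

\begin{proof}
Since $F$ is continuous, zero-free and tends to $q\ne0$, it is bounded away from zero. After multiplication by a positive constant we may assume $|F|\ge2$, and hence $|q|\ge2$. Write $\varphi=h+r$ with $h\in C_c^\infty(\bR)$ and $\|r\|_1<1$, and put $H=q+\hat h$. Then
\begin{align*}
|H|\ge1,\qquad |\hat r/H|<1,\qquad F=H\cdot(1+\hat r/H).
\end{align*}
The function $1/H$ and all its derivatives are bounded, so division by $H$ preserves $\cS$. As $\hat h\in\cS$, we can define $k,u_1,u_2,\ldots\in\cS$ by
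\begin{align}\label{ku}
\hat k=\frac{\hat h'}{iH},\qquad
\hat u_n=\frac{H^{-n}-q^{-n}}{n}=-\frac{\hat h}{n}\sum_{j=1}^nH^{-j}q^{j-n-1}.
\end{align}

{\it a) The first factor.} From $H'=i\hat kH$ we get
\begin{align*}
H(z)=H(0)\exp\Big(i\int_0^z\hat k(t)\,dt\Big).
\end{align*}

{\it b) The second factor.} By \eqref{ku}, we have $|\hat u_n|\le|\hat h|$ and $|\hat u_n'|=|\hat h'H^{-n-1}|\le|\hat h'|$. Hence \eqref{CB} gives $\|u_n\|_1\le C$ with $C$ independent of $n$. The $n$-th term of
\begin{align*}
w=\sum_{n=1}^\infty(-1)^{n-1}\Big(r^{*n}*u_n+\frac{r^{*n}}{nq^n}\Big)
\end{align*}
therefore has norm at most $(C+1)\|r\|_1^n$. So the series converges in $L^1$, and
\begin{align*}
\hat w=\sum_{n=1}^\infty\frac{(-1)^{n-1}}{n}\Big(\frac{\hat r}{H}\Big)^n=\log\Big(1+\frac{\hat r}{H}\Big).
\end{align*}

{\it c) The product.} By {\it a)} and {\it b)}, $F=F(0)e^\psi$ with
\begin{align*}
\psi(z)=i\int_0^z\hat k(t)\,dt+\hat w(z)-\hat w(0)=\int_\bR(e^{ixz}-1)\Big(\frac{k(x)}{x}+w(x)\Big)\,dx,
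\end{align*}
where the second equality is Fubini's theorem. Since $\hat w$ vanishes at infinity,
\begin{align*}
m=\frac{\psi(+\infty)-\psi(-\infty)}{2\pi i}=\frac1{2\pi}\int_\bR\hat k(t)\,dt=k(0).
\end{align*}
Thus \eqref{LK} holds with
\begin{align*}
g(x)=w(x)+\frac{k(x)-k(0)e^{-|x|}}{x}.
\end{align*}
This function is integrable, because the numerator is integrable and is $O(|x|)$ at the origin.

If $q$ and $\varphi$ are real, choose $h$ real. Then $H$ is Hermitian, and so is $\hat h'/i$, the transform of $xh(x)$. By \eqref{ku}, $k$ and all $u_n$ are real, and hence so are $w$ and $g$.
\end{proof}

\begin{remark}
The function $e^{-|x|}$ enters only in the definition of $g$. Any real integrable Lipschitz function with value $1$ at the origin could take its place.
\end{remark}

\section{Criteria for quasi-infinite divisibility}

\subsection{A density plus a point mass}

We now obtain the main theorem of \cite{Berger}.

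\begin{theorem}\label{main}
A distribution $\mu$ of the form \eqref{form} is quasi-infinitely divisible if and only if $\hat\mu$ has no real zero. Its quasi-L\'evy measure is then
\begin{align}\label{nu}
\nu(dx)=\Big(g(x)+\frac{me^{-|x|}}{x}\Big)\,dx,
\end{align}
with $g\in L^1(\bR,\bR)$ and $m=\ind(\widehat{\mu*\delta_{-x_0}})$. Moreover, $\int_{-1}^1|x|\,|\nu|(dx)<\infty$, the drift is $x_0$ and the Gaussian variance is $0$. If $m=0$, then $|\nu|$ is finite, while $\nu^+(\bR)=\nu^-(\bR)=\infty$ if $m\ne0$.
\end{theorem}

\begin{proof}
An exponential has no zeros, so the condition is necessary. If it holds, apply Theorem \ref{rep} with $q=p$ and $\varphi=(1-p)f(\cdot+x_0)$. Then $F(z)=e^{-ix_0z}\hat\mu(z)$ and $F(0)=1$, so
\begin{align*}
\hat\mu(z)=\exp\Big(ix_0z+\int_\bR(e^{ixz}-1)\,\nu(dx)\Big)
\end{align*}
with $\nu$ as in \eqref{nu} and $g$ real. Since $\int_\bR(1\wedge|x|)\,|\nu|(dx)\le\|g\|_1+2|m|$, this shows that $\mu$ is quasi-infinitely divisible with quasi-L\'evy measure $\nu$, drift $x_0$ and Gaussian variance $0$. If $m=0$, then $|\nu|(\bR)=\|g\|_1$. If $m\ne0$, the positive and the negative part of $me^{-|x|}/x$ both have infinite integral, and adding $g$ changes each of them pointwise by at most $|g|$.
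\end{proof}

\subsection{A density plus a lattice distribution}

Repeating steps {\it a)} and {\it b)} with Fourier series gives \cite[Theorem 4.14]{Berger}, without Wiener's lemma or the lattice criterion of \cite{LPS}. The assumption on $\hat\mu_d$ below is made in the text preceding that theorem and is used in its proof. We write $\|\cdot\|$ for the total variation norm.

\begin{theorem}
Let $\mu(dx)=\mu_d(dx)+f(x)\,dx$ be a distribution, where $f\ge0$ is integrable, $\mu_d$ is concentrated on a lattice and $\hat\mu_d$ has no real zero. Then $\mu$ is quasi-infinitely divisible if and only if $\hat\mu$ has no real zero. Its Gaussian variance is then $0$, and its quasi-L\'evy measure $\nu$ satisfies $\int_{-1}^1|x|\,|\nu|(dx)<\infty$.
\end{theorem}

\begin{proof}
Necessity is clear, so let $\hat\mu$ be zero-free. After an affine change of variable the lattice is $\bZ$. By periodicity there is $c>0$ with $|c\hat\mu_d|\ge2$. Write $c\mu_d=\eta+\rho$, where $\eta$ is the restriction to a finite set and $\|\rho\|<1$. Then $H=\hat\eta$ satisfies $|H|\ge1$.

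The functions $H'/(iH)$ and $H^{-n}/n$ are smooth, $2\pi$-periodic and Hermitian, so they are the transforms of finite signed measures $\kappa$ and $\sigma_n$ on $\bZ$. Since $|\hat\sigma_n|\le1$ and $|\hat\sigma_n'|\le|H'|$, the Cauchy-Schwarz inequality and Parseval's identity give
\begin{align*}
\|\sigma_n\|^2\le\Big(\sum_{j\in\bZ}\frac1{1+j^2}\Big)\big(1+\sup|H'|^2\big).
\end{align*}
Hence $\omega=\sum_{n\ge1}(-1)^{n-1}\rho^{*n}*\sigma_n$ converges in total variation, and $c\hat\mu_d=H(1+\hat\rho/H)=He^{\hat\omega}$. Integrating $H'/H=i\hat\kappa$ term by term, we obtain
\begin{align}\label{lattice}
\hat\mu_d(z)=\hat\mu_d(0)\exp\Big(i\gamma_0z+\int_\bR(e^{ixz}-1)\,\beta(dx)\Big),
\end{align}
with $\gamma_0=\kappa(\{0\})\in\bR$ and the finite signed measure
\begin{align*}
\beta=\sum_{j\ne0}\Big(\frac{\kappa(\{j\})}{j}+\omega(\{j\})\Big)\delta_j.
\end{align*}
By \eqref{lattice}, $1/\hat\mu_d=\hat\tau$, where $\tau$ is a positive multiple of the finite signed measure $\delta_{-\gamma_0}*\sum_{n\ge0}(-\beta)^{*n}/n!$. So Theorem \ref{rep} applies to $F=\hat\mu/\hat\mu_d$, with $q=1$ and the real function $\varphi=\tau*f$. Multiply \eqref{LK} by \eqref{lattice} and note that $F(0)\hat\mu_d(0)=1$. This shows that $\mu$ is quasi-infinitely divisible with Gaussian variance $0$ and
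\begin{align*}
\nu(dx)=\beta(dx)+\Big(g(x)+\frac{me^{-|x|}}{x}\Big)\,dx,
\end{align*}
where $\int_\bR(1\wedge|x|)\,|\nu|(dx)\le\|\beta\|+\|g\|_1+2|m|<\infty$.
\end{proof}

\end{document}
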